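\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
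\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\title{On Fano distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araujo and Druel proved that a del Pezzo foliation on a complex projective manifold other than $\p^n$ has algebraic and rationally connected general leaves. We remove the integrability hypothesis from this theorem. The general orbit of a del Pezzo distribution on such a manifold is algebraic, and two general points of it lie on a rational curve tangent to the distribution. We list all the non-integrable del Pezzo distributions on these manifolds. We also construct tangent rational curves for Fano distributions of any index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity of the tangent bundle of a complex projective manifold $X$ produces rational curves, and enough of it determines $X$. Thus Fano manifolds are rationally connected (\cite{campana}, \cite{kmm}), and those of largest index are projective spaces and quadrics (\cite{ko}).

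Both principles hold for foliations. Positive foliations have tangent rational curves, by work of Miyaoka \cite{miyaoka}, Bogomolov and McQuillan \cite{bm}, and Campana and P\u{a}un \cite{cp}. A foliation $\sF\subsetneq T_X$ is \emph{Fano} if $\det(\sF)$ is ample, and its \emph{index} is then the divisibility of $\det(\sF)$ in $\textup{Pic}(X)$. On $X\not\simeq\p^n$ the index is at most $\rk\sF-1$ (\cite{adk}). Foliations of index $\rk\sF-1$ are called \emph{del Pezzo foliations}.

\begin{thm*}[{Araujo--Druel, \cite[Theorem 1.1]{ad13}}]
On a complex projective manifold $X\not\simeq\p^n$, the general leaves of a del Pezzo foliation are algebraic and rationally connected.
\end{thm*}

This theorem was later extended to a lower bound for the dimension of the algebraic part of the leaves, in terms of the index (\cite{ad19}) or of Seshadri constants (\cite{liu}). Classification results for del Pezzo foliations with log canonical singularities were obtained in \cite{ad13}, \cite{ad16} and \cite{figueredo}. All these results assume that $\sF$ is closed under the Lie bracket.

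Here we drop that assumption. A \emph{distribution} is any nonzero saturated subsheaf $\sD\subset T_X$. Fano distributions and their indices are defined as above. We call $\sD\subsetneq T_X$ a \emph{del Pezzo distribution} if it has rank $r\ge2$ and $\det(\sD)\simeq\sO_X\big((r-1)A\big)$ with $A$ ample. Leaves are replaced by \emph{orbits}, the leaves of the smallest foliation containing $\sD$. A curve in an orbit is usually not tangent to $\sD$, so the right form of rational connectedness asks for tangent curves. Our main result is the following.

\begin{thm}\label{thma}
Let $\sD\subsetneq T_X$ be a del Pezzo distribution on a complex projective manifold $X\not\simeq\p^n$. Then a general orbit of $\sD$ is algebraic, and two general points of it lie on a rational curve tangent to $\sD$.
\end{thm}

For integrable $\sD$ this is the theorem of Araujo and Druel. The connectedness statement rests on our second result, which says that integrability is automatic outside an explicit list. Nothing is assumed on the rank or the singularities of $\sD$, or on the Picard number of $X$.

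\begin{thm}\label{thmb}
Let $\sD\subsetneq T_X$ be a del Pezzo distribution on a complex projective manifold $X\not\simeq\p^n$. Then $\sD$ is a foliation, unless $(X,\sD)$ is isomorphic to one of the following.
\begin{enumerate}
\item $X$ is a quadric $Q^n$, $n\ge 3$, and $\sD$ is the codimension $1$ distribution given by a skew form of rank $\ge4$ on $\bC^{n+2}$.
\item $X=Q^4$, and $\sD$ is the $SL_3$-invariant distribution of rank $2$ described in \ref{ex:engel}.
\item $X=Q^5$, and $\sD$ is the $G_2$-invariant distribution of rank $2$ or of rank $3$.
\item $X=Q^6$, and $\sD$ is the $\textup{Spin}_7$-invariant distribution of rank $3$.
\item $X=\p(T_{\p^2})$, and $\sD$ is its contact structure.
\item $X=\p^1\times\p^3$, and $\sD$ is the sum of $T_{\p^1}$ and a contact structure on $\p^3$.
\item $X$ is the blow-up of $\p^3$ along a line, and $\sD$ is induced by a contact structure on $\p^3$.
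\item $X=\p_{\p^1}\big(\sO(1)^{\oplus2}\oplus\sO(a)^{\oplus n-2}\big)$, with $a\ge1$ and $n\ge3$, and $\sD$ is the distribution of rank $2$ described in \ref{ex:jets}.
\end{enumerate}
Conversely, all of these are non-integrable del Pezzo distributions.
\end{thm}

The closest earlier result is due to Araujo, Corr\^ea and Massarenti, who classified del Pezzo distributions of codimension $1$ on Fano manifolds with Picard number $1$ (\cite[Proposition 1.7]{acm}).

Next we allow any index. An \emph{integral curve} of $\sD$ is a curve on whose smooth locus all local $1$-forms annihilating $\sD$ restrict to zero. If it is not contained in the singular locus of $\sD$, this just says that it is tangent to $\sD$.

\begin{thm}\label{thmc}
Let $\sD\subsetneq T_X$ be a Fano distribution of index $\iota$ on a complex projective manifold $X\not\simeq\p^n$. Then $\sD$ contains a distribution $\sE$ of rank at least $\iota+1$ such that
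\begin{enumerate}
\item a general orbit of $\sE$ is algebraic, and its closure $F$ is rationally connected;
\item any two points of $F$ are joined in $F$ by a chain of rational integral curves of $\sE$.
\end{enumerate}
\end{thm}

For foliations, compare \cite[Corollaries 1.6 and 1.9]{ad19}. Part (2) comes from a version of the criterion of Bogomolov and McQuillan that does not need integrability.

\begin{thm}\label{thmd}
Let $\sE\subset T_X$ be a distribution on a complex projective manifold. Suppose that $\sE$ has positive minimal slope with respect to some ample divisor. Then $\sE$ satisfies \textup{(1)} and \textup{(2)} above. In particular, a general point of $X$ lies on a rational curve tangent to $\sE$.
\end{thm}

To apply bend and break one needs a tangent curve to start with, and there is none in sight. In characteristic $p$, however, any curve composed with the Frobenius morphism has zero differential, and so is tangent to every distribution. We deform it among tangent maps. The rational curves that break off have degree bounded independently of $p$. So they are separably parametrized, and their images are integral curves. We do not know whether the chain in Theorem~\ref{thmd} can always be replaced with a single tangent curve, as in Theorem~\ref{thma}.

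Theorem~\ref{thmb} relies on the fact that brackets add slopes. Hence the foliation generated by a non-integrable del Pezzo distribution is so positive that adjunction theory applies to its leaves.

Section~\ref{sec:dist} contains the definitions and the results we quote. The distributions in Theorem~\ref{thmb} are studied in Section~\ref{sec:ex}. Theorems~\ref{thmd} and~\ref{thmc} are proved in Sections~\ref{sec:curves} and~\ref{sec:alg}. Section~\ref{sec:bundles} treats projective space bundles, and Section~\ref{sec:int} completes the proofs of Theorems~\ref{thmb} and~\ref{thma}.

\medskip
\noindent{\bf Notation and conventions.}
The ground field is $\bC$, except for a reduction modulo $p$ in Section~\ref{sec:curves}. An open subset is \emph{big} if its complement has codimension at least $2$. A rational map is \emph{almost proper} if it restricts to a proper morphism between dense open subsets. We write $\p(\sE)=\textup{Proj}(\textup{Sym}\,\sE)$, and $Q^n$ for a smooth quadric of dimension $n$. Pullbacks of divisors are often denoted by the same letter.

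\section{Distributions and their orbits}\label{sec:dist}

In this section $X$ is a projective manifold of dimension $n\ge 2$.

\begin{defn}
Let $\sD\subset T_X$ be a distribution of rank $r$. Its \emph{canonical class} is defined by $\sO_X(-K_\sD)\simeq\det(\sD)$. It is \emph{regular} where it is a subbundle of $T_X$. It is a \emph{foliation}, or \emph{integrable}, if it is closed under the Lie bracket. From now on we count $T_X$ as a foliation.

Set $\sD_1=\sD$, and let $\sD_{i+1}$ be the saturation of $\sD_i+[\sD,\sD_i]$. This sequence stabilizes at a foliation $\langle\sD\rangle$, whose leaves are the \emph{orbits} of $\sD$. The bracket induces generically surjective $\sO_X$-linear maps
\begin{equation}\label{eq:levi}
\wedge^2\sD\to\sD_2/\sD \qquad\text{and}\qquad \sD\otimes(\sD_i/\sD_{i-1})\to\sD_{i+1}/\sD_i \quad (i\ge2).
\end{equation}
\end{defn}

\begin{say}[Pfaff fields]\label{pfaff}
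The inclusion $\sD\subset T_X$ gives a section $v$ of $\wedge^rT_X(K_\sD)$, that is, a map $\Omega^r_X\to\sO_X(K_\sD)$. Let $Z\subset X$ be a subvariety at whose general point $\sD$ is regular and contained in $T_Z$. Then $v$ restricts to a map $\Omega^r_Z\to\sO_X(K_\sD)|_Z$. This map extends to the normalization of $Z$ by \cite[Proposition 4.5]{adk}.
\end{say}

We use slopes and Harder--Narasimhan filtrations with respect to movable curve classes $\alpha$. Reflexive tensor products of $\alpha$-semistable sheaves are $\alpha$-semistable (\cite[Theorem 4.2]{gkp}). By \eqref{eq:levi},
\begin{equation}\label{eq:min}
\mu_\alpha^{\min}(\sD)>0\quad\Longrightarrow\quad\mu_\alpha^{\min}\big(\langle\sD\rangle\big)>0.
\end{equation}

\begin{lemma}\label{lemma:defect}
Let $\sD$ be a non-integrable distribution of rank $r$ with $-K_\sD\sim(r-1)A$. Set $\sF=\langle\sD\rangle$ and $m=\rk\sF$. Let $\alpha$ be a movable class such that $A\cdot\alpha=1$ and $\mu^{\max}_\alpha(\sD)\le1$. Then $-K_\sF\cdot\alpha\ge m-1$. The inequality is strict if $\mu^{\max}_\alpha(\sD)<1$ and $(r,m)\ne(2,3)$.
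\end{lemma}

\begin{proof}
Let $\mu_1\ge\dots\ge\mu_r$ be the Harder--Narasimhan slopes of $\sD$, repeated according to rank. They are at most $1$ and add up to $r-1$. So $\mu_r\ge0$ and $\mu_{r-1}+\mu_r\ge1$. By \eqref{eq:levi},
$$\mu^{\min}_\alpha(\sD_i/\sD_{i-1})\ \ge\ \mu_{r-1}+(i-1)\mu_r\ \ge\ 1$$
whenever $i\ge2$ and $\sD_i\neq\sD_{i-1}$. This gives the inequality. Suppose that $\mu_1<1$, so that $\mu_r>0$. If $r\ge3$, then $\mu_{r-1}+\mu_r>1$, and the term $i=2$ makes the inequality strict. If $r=2$ and $m\ge4$, then $\sD_3\ne\sD_2$, and the term $i=3$ does.
\end{proof}

We now state the known results that will be used.

\begin{thm}\label{thm:char}
Let $A$ be an ample divisor on $X$, and $p\ge1$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{adk}; \cite{wahl} for $p=1$.)} If $h^0\big(\wedge^pT_X(-pA)\big)\neq0$, then either $(X,A)\simeq(\p^n,\sO(1))$, or $p=n$ and $(X,A)\simeq(Q^n,\sO(1))$.
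\item \textup{(\cite[Theorem B]{dp}.)} If $h^0\big(T_X^{\otimes p}(-pA)\big)\ne0$, then $X\simeq\p^n$ or $X\simeq Q^n$.
\item \textup{(\cite[Theorem 1.1]{h14}.)} If $\mu^{\max}_{A^{n-1}}(T_X)>A^n$, then $(X,A)\simeq(\p^n,\sO(1))$.
\item \textup{(\cite[Theorem 3.1]{ad19}.)} Let $\sG$ be a foliation with $\mu_\alpha(\sG)>A\cdot\alpha$ for some movable class $\alpha$. Then there is an almost proper map from $X$ whose general fibers are positive dimensional projective spaces tangent to $\sG$.
\end{enumerate}
\end{thm}

Let $\sF$ be a foliation with algebraic general leaves. Let $Z\to W$ be the normalized family of their closures, with its birational morphism $\nu:Z\to X$. A general fiber $F$ carries a canonical effective divisor $\Delta$ with $K_F+\Delta\sim K_\sF|_F$, supported over the singular locus of $\sF$. The pair $(F,\Delta)$ is the \emph{general log leaf}.

\begin{thm}\label{thm:fol}
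Let $\sF$ be a foliation on $X$.
\begin{enumerate}
\item \textup{(\cite{bm}, \cite{kst}, \cite{cp}.)} If $\mu_\alpha^{\min}(\sF)>0$ for a movable class $\alpha$, then the general leaves of $\sF$ are algebraic and rationally connected.
\end{enumerate}
Suppose that the general leaves are algebraic, and let $\widehat F$ be a resolution of $F$.
\begin{enumerate}\setcounter{enumi}{1}
\item \textup{(\cite[Lemma 2.12, Corollary 2.13]{ad19}.)} Assume that $\sF\ne T_X$. Then $\textup{Supp}(\Delta)=F\cap\textup{Exc}(\nu)$, and $\Delta\neq0$ if $\sF$ is Fano.
\item \textup{(\cite[Lemma 2.14]{ad19}.)} If $L$ is an ample divisor on $X$ and $K_{\widehat F}+L$ is pseudo-effective, then so is $K_\sF+L$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 5.1]{ad13}}]\label{thm:rel}
Let $Z\to B$ be a surjective morphism with connected fibers from a normal projective variety to a smooth curve. Let $\Delta\ge0$ be a $\bQ$-divisor with $K_Z+\Delta$ $\bQ$-Cartier. If $(Z,\Delta)$ is log canonical over the generic point of $B$, then $-(K_{Z/B}+\Delta)$ is not ample. If it is klt there, then $-(K_{Z/B}+\Delta)$ is not nef and big.
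\end{thm}

\begin{thm}[{\cite[Proposition 1.3]{h10}}]\label{thm:adj}
Let $F$ be a normal projective variety of dimension $m$, with an ample divisor $A$ and a resolution $\widehat F$. Suppose that $K_{\widehat F}+(m-1)A$ is not pseudo-effective. Then there is a birational morphism $F'\to F$ such that $(F',A)$ is $(\p^m,\sO(1))$, or a possibly singular quadric with $\sO(1)$, or a cone over $(\p^2,\sO(2))$, or a $(\p^{m-1},\sO(1))$-bundle over a smooth curve.
\end{thm}

\begin{prop}[{\cite[Proposition 4.10]{ad14}}]\label{prop:bundle}
Let $Z\to T$ be an equidimensional projective morphism of normal varieties, and $A$ a relatively ample Cartier divisor. If the general fiber is $(\p^d,\sO(1))$, then $(Z,A)\simeq(\p(\sE),\sO(1))$ for a vector bundle $\sE$ on $T$.
\end{prop}

\section{Examples}\label{sec:ex}

\begin{say}[Skew forms]\label{ex:skew}
Let $V$ be a nondegenerate quadratic space of dimension $n+2\ge5$, and $Q^n$ the variety of its isotropic lines. The conformal structure gives $\Omega^1_{Q^n}(2)\simeq T_{Q^n}$. So the sections of $\Omega^1_{Q^n}(2)$ are the forms $\theta=\omega(x,dx)$ with $\omega\in\wedge^2V^*$. If $\omega\neq0$, then $\theta$ does not vanish on a divisor, because $h^0(T_{Q^n}(-1))=0$. Thus $\ker\theta$ has rank $n-1$ and determinant $\sO(n-2)$. When $\omega$ has rank $2$, it is the foliation given by a pencil of hyperplane sections. The other ranks give case (1) of Theorem~\ref{thmb}.
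\end{say}

\begin{say}[An Engel structure on $Q^4$]\label{ex:engel}
Write $Q^4=\{[x,\xi]\ |\ \xi(x)=0\}$, with $x\in\bC^3$ and $\xi\in(\bC^3)^*=\wedge^2\bC^3$. The group $SL_3$ is transitive on the big open set where $x\neq0$ and $\xi\ne0$. Contracting $dx_1\wedge dx_2\wedge dx_3+d\xi_1\wedge d\xi_2\wedge d\xi_3$ with the Euler field gives an invariant section of $\Omega^2_{Q^4}(3)$. At $[e_1,e_3^*]$ we have $dx_3+d\xi_1=0$, and this section equals $(dx_2+d\xi_2)\wedge dx_3$. So its kernel $\sD$ has rank $2$ and determinant $\sO(1)$.

If $x(t)$ is a curve with $\det(x,x',x'')=\tau^3\neq0$, then
\begin{equation}\label{eq:lift}
t\mapsto[\,x,\ \tau^{-1}x\wedge x'\,]
\end{equation}
is tangent to $\sD$. Indeed, after a change of parameter we have $\tau=1$, and by invariance we may assume that $(x,x',x'')=(e_1,e_2,e_3)$ at the point considered. The tangent vector is then $(e_2,-e_2^*)$.
\end{say}

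\begin{say}[Homogeneous and contact examples]\label{ex:hom}
The presentations $Q^5=G_2/P_1$ and $Q^6=\textup{Spin}_7/P_3$ come with invariant distributions whose derived flags have ranks $(2,3,5)$ and $(3,6)$. The slope of $\sD_i/\sD_{i-1}$ is $i$ times that of $\sD$. Hence the degrees of the $\sD_i$ are $(1,2,5)$ and $(2,6)$, and cases (3) and (4) are del Pezzo distributions.

In cases (5) and (6), $\det(\sD)$ is $\sO(1,1)$ and $\sO(2,2)$ respectively. In case (7), let $H$ be the hyperplane class and $E$ the exceptional divisor. The pullback of the contact form does not vanish along $E$. So $-K_\sD\sim2H-E$, which is ample.
\end{say}

\begin{say}[Compactified jet spaces]\label{ex:jets}
Let $X=\p_{\p^1}\big(\sO(1)^{\oplus2}\oplus\sO(a)^{\oplus n-2}\big)$, with tautological class $A$ and fiber class $f$. It has homogeneous coordinates $t_0,t_1$ of class $f$, coordinates $y_0,y_1$ of class $A-f$, and coordinates $z_1,\dots,z_{n-2}$ of class $A-af$. Let $\sF$ be the rank $3$ foliation given by $[z]:X\map\p^{n-3}$. Set $u_i=y_i/z_1$, and let $\sD\subset\sF$ be the kernel of
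$$\theta_0=t_0\,du_0+t_1\,du_1-(a-1)(u_0\,dt_0+u_1\,dt_1).$$
If $n\ge4$, then $-K_\sF\sim2A$, and $z_1\theta_0:\sF\to\sO_X(A)$ is regular and surjective in codimension $1$. If $n=3$, then $-K_\sF\sim3A-af$, and the same holds for $z_1^2\theta_0:\sF\to\sO_X(2A-af)$. In both cases $-K_\sD\sim A$.

In the chart $(t_0,t_1)=(1,t)$ we have $\theta_0=d(u_0+tu_1)-au_1\,dt$. So a general leaf of $\sF$ contains an open subset $\bC^3$ on which $\sD$ is the standard contact structure. For later use, let $\sigma\in H^0(X,A-2f)$. The automorphism $(y_0,y_1)\mapsto(y_0+\sigma t_1/a,\ y_1-\sigma t_0/a)$ changes $\theta_0$ into
\begin{equation}\label{eq:shift}
\theta_0+(\sigma/z_1)(t_0\,dt_1-t_1\,dt_0).
\end{equation}
\end{say}

\begin{prop}\label{prop:connect}
In each of the cases \textup{(1)--(8)} of Theorem~\ref{thmb}, $\sD$ is not integrable, its general orbit is algebraic, and two general points of that orbit lie on a rational curve tangent to $\sD$.
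\end{prop}

\begin{proof}
It suffices to join two general points of $X$, or of a general leaf of $\sF$ in case (8), by a tangent rational curve.

\emph{Cases \textup{(3)--(8)}.} This variety has a dense open subset isomorphic to a unipotent group $N$, on which $\sD$ is left invariant and generates $T_N$. Let $\mathfrak d\subset\textup{Lie}(N)$ be its fiber. For a polynomial $u:\bC\to\mathfrak d$, the solution of $g^{-1}g'=u$ with $g(0)=1$ is a polynomial curve tangent to $\sD$. By the Chow--Rashevskii theorem and polynomial approximation, the points $g(1)$ are dense in $N$. Those with $\deg u\le k$ have irreducible Zariski closure, which increases with $k$. So this closure is $N$ for large $k$, and we conclude by left translation.

In the other two cases we use a standard consequence of the nonvanishing of Wronskians. On a space of dimension $\ge2k$ of sections of a line bundle on a curve, vanishing to order $k$ at two general points imposes $2k$ independent conditions.

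\emph{Case \textup{(2)}.} The cuspidal cubic $x(t)=(1,t,t^3)$ has $\tau^3=6t$. So its lift \eqref{eq:lift} is a rational curve. Cuspidal cubics form a family of dimension $7$. Apply the fact above, with $k=3$, to their normal deformations. It follows that two general $2$-jets of plane curves lie on a cuspidal cubic. The point \eqref{eq:lift} depends only on the $2$-jet of the plane curve and on a choice of cube root. This defines an equivariant, hence dominant and generically finite, correspondence between the fourfold of $2$-jets and $Q^4$. The claim follows.

\emph{Case \textup{(1)}.} Cutting with a general linear space through the two points, we may assume that $n=3$. Then $\omega$ has rank $4$. Let $\kappa\in\p^4$ be its kernel. The distribution $\sD$ is the pullback of a contact structure by the projection $Q^3\map\p^3$ from $\kappa$. If $\kappa\in Q^3$, this map is birational and we conclude as in case (7). So assume that $\kappa\notin Q^3$.

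On a smooth hyperplane section $Q^2=\p^1\times\p^1$, the form $\theta$ defines a foliation. Since $\Omega^1_{Q^2}(2)\simeq T_{Q^2}$ via the volume form, it is generated by a vector field $(\zeta_1,\zeta_2)\in\mathfrak{sl}_2\times\mathfrak{sl}_2$. The Pfaffian of $\omega$ on the hyperplane is a nonzero multiple of $\det\zeta_1-\det\zeta_2$. Set $\lambda=\det\zeta_1/\det\zeta_2$, which is defined up to inversion. For a general hyperplane, $\lambda\ne1$. For a general hyperplane through $\kappa$, the foliation is the pencil of conics through two points not on a common ruling, and $\lambda=1$. So $\lambda$ is not constant.

Hence, for a large integer $k$, there is a $3$-dimensional family of hyperplanes with $\lambda=k^2$ and $\det\zeta_i\ne0$. In each of them the general leaves are rational curves of bidegree $(1,k)$, which span the hyperplane. We get a $4$-dimensional covering family of rational curves $g:\p^1\to Q^3$ tangent to $\sD$.

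Let $\dot g$ be a first order deformation of a general member within the family, and set $h=\theta(\dot g)$. Differentiating $g^*\theta=0$ in a local trivialization gives $h'=d\theta(g',\dot g)$. At a general point of the curve $\theta$ is a contact form. So $\dot g$ is tangent to the curve there if and only if $h$ vanishes to order $2$. Thus the sections $h$ form a space of dimension $4$. By the fact above with $k=2$, the normal components of $\dot g$ at two general points are arbitrary. So the family joins two general points of $Q^3$.
\end{proof}

\begin{say}[Sharpness]
The hypothesis $X\not\simeq\p^n$ in Theorem~\ref{thma} is needed already for foliations (\cite{ad13}). The index cannot be lowered to $r-2$ either. To see this, pull back the foliation of a general vector field on $\p^2$ by a general linear projection $Q^n\map\p^2$, with $n\ge4$. The result has rank $n-1$ and index $n-3$, and its general leaves are not algebraic. The same example shows that the rank $\iota+1$ in Theorem~\ref{thmc} is optimal.
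\end{say}

\section{Distributions and rational curves}\label{sec:curves}

Besides the use of Frobenius explained in the introduction, the proof of Theorem~\ref{thmd} borrows three ideas. These are the graph construction of \cite{bm} and \cite{kst}, relative bend and break from \cite{kmm}, and the breaking of many rational tails at once, due to Jovinelly, Lehmann and Riedl \cite{jlr}.

\begin{proof}[Proof of Theorem~\ref{thmd}]
Let $H$ be the ample divisor, and set $\sF=\langle\sE\rangle$. Property (1) follows from \eqref{eq:min} and Theorem~\ref{thm:fol}(1).

\smallskip\noindent\emph{Step 1. The setup.}
Let $Z\to W$ be the family of leaves of $\sF$. Call a rational curve in $Z$ \emph{admissible} if it lies in a fiber over $W$ and maps to an integral curve of $\sE$. The components of a limit of admissible curves are admissible, by stable reduction. For each $c$, form the quotient of $Z$ by chains of admissible curves of $H$-degree at most $c$ (\cite{campana}, \cite[IV.4.16]{kollar}). These quotients stabilize as $c$ grows.

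So there is an almost proper map $\psi:Z\map Y\subset\p^N$ with two properties. Its general fibers are connected by admissible chains. For every $c$, an admissible curve of degree at most $c$ that meets a general fiber is contained in it. Let $Z^\circ\to Y^\circ$ be a proper restriction of $\psi$. It is enough to prove that $\sE$ is tangent to the fibers of $\psi$, since then so is $\sF$. Assume that it is not.

Let $C\subset X$ be a very general complete intersection curve of large multiples of $H$. Near $C$, the map $Z\to X$ is an isomorphism, $\psi$ is defined, and $\sE\subset\sF\subset T_X$ are subbundles. By the Mehta--Ramanathan theorem, $\sE|_C$ and $\sF|_C$ have positive minimal slope, so they are ample. Set $\sN=\sF/\sE$ and
$$\sE'=\ker\big(\sE|_C\to\psi^*T_{\p^N}|_C\big)\subsetneq\sE|_C.$$
Let $Z_C$ be the normalization of the main component of $Z\times_WC$, and $\sigma:C\to Z_C$ the diagonal section. The germs of leaves through the points of $C$ form a neighborhood of $\sigma(C)$. So $Z_C\to C$ is smooth along $\sigma(C)$, and there $T_{Z_C/C}$ is the pullback of $\sF$.

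\smallskip\noindent\emph{Step 2. Tangent maps in characteristic $p$.}
Spread out these data over a finitely generated ring, and pass to a general geometric closed fiber, of large characteristic $p$. All constants below, and those implied by $O(1)$, are independent of this fiber. Let $\Fr:C'\to C$ be the linear Frobenius morphism of degree $p$. Ampleness of $\bQ$-twisted bundles is an open condition. So there is $\varepsilon>0$ such that all quotients of $\Fr^*\sE$ and $\Fr^*\sF$ have slope at least $\varepsilon p$.

Consider the scheme of morphisms $h:C'\to Z_C$ lifting $\Fr$, near $h_0=\sigma\circ\Fr$. It is smooth of dimension $\chi(\Fr^*\sF)$, because $H^1(\Fr^*\sF)=0$. As $d\Fr=0$, the differential $dh$ is a section of $h^*\sF\otimes\omega_{C'}$. The spaces $H^0(h^*\sN\otimes\omega_{C'})$ form a vector bundle near $h_0$, because $H^1(\Fr^*\sN\otimes\omega_{C'})=0$. The image of $dh$ is a section of this bundle. Its zero scheme $M$ parametrizes the maps tangent to $\sE$, and it contains $h_0$. Hence
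$$\dim_{h_0}M\ \ge\ \chi(\Fr^*\sF)-\chi(\Fr^*\sN\otimes\omega_{C'})\ =\ h^0(\Fr^*\sE\otimes\omega_{C'})-O(1).$$

We now bound the fiber through $h_0$ of the map $h\mapsto\psi\circ h$ on $M$. Let $\nabla$ be the canonical connection of a Frobenius pullback. A tangent vector to this fiber is a section $s$ of $\Fr^*\sF$ such that $\nabla s\in\Fr^*\sE\otimes\omega_{C'}$ and $d\psi(s)=0$. Since $\nabla$ commutes with $\Fr^*(d\psi)$, we get $\nabla s\in\Fr^*\sE'\otimes\omega_{C'}$. The sections killed by $\nabla$ form the space $H^0(C,\sF|_C)$. So the fiber has dimension at most $h^0(\Fr^*\sE'\otimes\omega_{C'})+O(1)$ at $h_0$.

Sections of $\Fr^*\sE\otimes\omega_{C'}$ take arbitrary values at any $\varepsilon p-O(1)$ points. As $\sE'$ has smaller rank than $\sE$, it follows that
$$\dim_{h_0}M-\dim_{h_0}(\text{fiber})\ \ge\ \varepsilon p-O(1).$$

\smallskip\noindent\emph{Step 3. Breaking.}
Set $k=\lfloor\varepsilon p/(N+2)\rfloor$. Choose any distinct points $p_1,\dots,p_k\in C'$ such that $y_i:=\psi h_0(p_i)$ lies in $Y^\circ$. Set $L=(\psi h_0)^*\sO(1)$. Impose on $h\in M$ the conditions $(\psi h)^*\sO(1)\simeq L$ and $\psi h(p_i)=y_i$. Locally these are $g(C)+kN$ equations. By Step 2 we get an irreducible subvariety $M'\subset M$ whose image in the projective space of lines of $H^0(L)^{\oplus N+1}$ has dimension at least $k$.

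On the closure of this image, the value at $p_i$ of an $(N+1)$-tuple of sections stays in a fixed line. So having a base point at $p_i$ is a hyperplane condition. Hence some point of the closure has base points at all the $p_i$. Approach it along a curve in $M'$, and apply semistable reduction. We obtain a pointed smooth curve $(T,0)$ and a modification $\Pi\to C'\times T$ with the following properties. The fiber $\Pi_0$ is reduced, and consists of $C'$ with trees of rational curves attached. The family of maps extends to morphisms $h:\Pi\to Z$ and $\Pi\to Y$.

The tree $\Gamma_i$ attached at $p_i$ is not contracted in $Y$, and its image contains $y_i$. Since $Z^\circ\to Y^\circ$ is proper, some component $\Gamma_i'$ of $\Gamma_i$ maps onto a curve $R_i\subset Z$ that meets the fiber $Z^\circ_{y_i}$ and is not contained in it. The composite $\Pi\to W$ factors through $C'$, so $R_i$ lies in a fiber over $W$.

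The $H$-degree of $\Pi_0$ is $p\,(H\cdot C)$. So for some $i$ the map $\Gamma'_i\to X$ has degree at most $p\,(H\cdot C)/k\le c$, where $c$ is a constant. For $p>c$ this map is separable onto its image. A local $1$-form annihilating $\sE$ pulls back to zero in $\Omega^1_{\Pi/T}$ generically, hence on the whole smooth locus of $\Pi\to T$. So it vanishes on $\Gamma_i'$, and by separability on the image of $R_i$ in $X$. Thus $R_i$ is admissible.

The points $p_i$ were arbitrary. So for all but finitely many $x\in C$, some admissible curve of degree at most $c$ meets the fiber of $\psi$ through $x$ without being contained in it. This condition is constructible on the spread-out curve. Therefore it holds for general $x\in C$ in characteristic $0$, contrary to the choice of $\psi$.
\end{proof}

\section{Algebraicity of orbits}\label{sec:alg}

To apply Theorem~\ref{thmd} we need a suitable polarization. The divisor $A$ itself is not always enough, since the relative tangent bundle of a scroll over a curve has $A$-slope exactly $A^n$.

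\begin{prop}\label{prop:pol}
Let $X\not\simeq\p^n$ be a projective manifold of dimension $n$, $A$ an ample divisor, and $\sD\subsetneq T_X$ a distribution. Then there is an ample divisor $H$ such that $\mu^{\max}_{H^{n-1}}(\sD)<A\cdot H^{n-1}$.
\end{prop}

\begin{proof}
For a nonzero subsheaf $\sE\subset\sD$, set $N(\sE)=c_1(\sE)/\rk\sE-A\in N^1(X)_\bQ$. Set $\alpha_0=A^{n-1}$. By Theorem~\ref{thm:char}(3), $N(\sE)\cdot\alpha_0\le0$.

Embed $\sD$ in a direct sum of copies of $\sO_X\big((c+1)A\big)$, for some large $c$. Then $cA-N(\sE)$ is pseudo-effective for all $\sE$. The classes $N(\sE)$ lie in a fixed lattice, and $\alpha_0$ is positive on nonzero pseudo-effective classes. So only finitely many of these classes are nonnegative somewhere in a small neighborhood of $\alpha_0$. Shrink the neighborhood so that these are the classes $N(\sE_1),\dots,N(\sE_k)$ that vanish on $\alpha_0$.

Suppose that $0$ is not in their convex hull. Then they are all negative on an open set of classes having $\alpha_0$ in its closure. By the Hodge index theorem, $H\mapsto H^{n-1}$ is a local diffeomorphism at $A$. So this open set contains $H^{n-1}$ for an ample $\bQ$-divisor $H$ close to $A$, and we are done.

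Otherwise there are integers $c_i\ge0$, not all zero, such that $\bigotimes\det(\sE_i)^{\otimes c_i}\subset T_X^{\otimes p}$ is numerically equivalent to $pA$, where $p=\sum c_i\rk\sE_i$. After scaling the $c_i$, the difference lies in the divisible group $\textup{Pic}^0(X)$. So this line bundle is the $p$-th power of an ample one, and $X\simeq Q^n$ by Theorem~\ref{thm:char}(2). If $n\ge3$, then $\rho(X)=1$. If $n=2$, then $\sD$ has rank $1$, so $k=1$. In both cases $N(\sE_1)=0$, which contradicts Theorem~\ref{thm:char}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Write $-K_\sD\sim\iota A$. Take $H$ as in Proposition~\ref{prop:pol}, and set $\alpha=H^{n-1}$. Let $\sE\subset\sD$ be the largest term of the Harder--Narasimhan filtration with $\mu_\alpha^{\min}(\sE)>0$. Then
$$\iota\,A\cdot\alpha\ \le\ c_1(\sE)\cdot\alpha\ <\ (\rk\sE)\,A\cdot\alpha .$$
So $\rk\sE\ge\iota+1$, and Theorem~\ref{thmd} applies to $\sE$.
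\end{proof}

For a del Pezzo distribution we must have $\sE=\sD$. So its general orbits are algebraic and rationally connected.

\section{Del Pezzo distributions on projective space bundles}\label{sec:bundles}

In this section $\sE$ is an ample vector bundle of rank $d+1$ on a smooth complete curve $B$, and $\pi:X=\p(\sE)\to B$ is the projection. We write $A$ for the tautological class and $f$ for a fiber.

\begin{prop}\label{prop:vertical}
Let $v$ be a nonzero, generically decomposable section of $\wedge^rT_{X/B}\big(-(r-1)A\big)$, with $r\ge2$. Then the distribution defined by $v$ is integrable.
\end{prop}

\begin{proof}
By the Euler sequence, $\pi_*\wedge^rT_{X/B}(-(r-1)A)$ is the cokernel of the natural split injection $\wedge^{r-1}\sE^*\to\sE\otimes\wedge^r\sE^*$. So $v$ lifts to a morphism $v:\sE^*\to\wedge^r\sE^*$. Let $(\sV_i)$ be the Harder--Narasimhan filtration of $\sE^*$, with slopes $0>\mu_1>\mu_2>\cdots$. The slopes of $\wedge^r\sE^*/\wedge^r\sV_{i-1}$ are at most $\mu_i+(r-1)\mu_1<\mu_i$. Hence $v(\sV_i)\subset\wedge^r\sV_{i-1}$. A general fiber $V$ of $\sE^*$ thus has a complete flag $(V_i)$ with $v(V_i)\subset\wedge^rV_{i-1}$.

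Let $x\in V$ be general. On the affine chart $x+V_d$, the distribution is given by the decomposable $r$-vector field $y\mapsto v(y)\in\wedge^rV_d$. Let $D\subset V_d$ be its value at $x$. For $\xi\in D$, the derivative of this field along $\xi$ is $v(\xi)$. It lies in $\wedge^{r-1}D\wedge V$, and so defines a tangent vector $\varphi_\xi\in\Hom(D,V/D)$ to the Grassmannian. The bracket map \eqref{eq:levi} sends $\xi\wedge\eta$ to $\varphi_\xi(\eta)-\varphi_\eta(\xi)$.

Choose a basis of $V$ adapted to the flag and containing, in this order, a basis $\xi_1,\dots,\xi_r$ of $D$. Each monomial in $v(\xi_k)$ contains at least $r-1$ of the $\xi_l$, and none with $l\ge k$. So $v(\xi_k)=0$ for $k<r$, and $v(\xi_r)\in\xi_1\wedge\dots\wedge\xi_{r-1}\wedge V$. Therefore $\varphi_{\xi_k}(\xi_l)=0$ unless $k=l=r$, and the bracket map vanishes.
\end{proof}

\begin{prop}\label{prop:scroll}
Suppose that $B=\p^1$. Let $\sD\not\subset T_{X/\p^1}$ be a non-integrable distribution of rank $r$, with $-K_\sD\sim(r-1)A+ef$ and $e\ge0$. Then $e=0$, the map $\sD\to\pi^*T_{\p^1}$ is surjective in codimension $1$, and $(X,\sD)$ is as in case \textup{(6)}, \textup{(7)} or \textup{(8)} of Theorem~\ref{thmb}.
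\end{prop}

\begin{proof}
Write $\sE=\bigoplus\sO(a_i)$ with $a_0\ge\dots\ge a_d\ge1$. The sheaf $\sD'=\sD\cap T_{X/\p^1}$ has rank $r-1<d$. On a general line in a fiber, $\sD'$ has degree at most $r-1$, and $\sD/\sD'\subset\pi^*T_{\p^1}$ has degree at most $0$. So equality holds in both cases. Hence $(\sD/\sD')^{**}=\pi^*\sL$ for some $\sL\simeq\sO(l)\subset T_{\p^1}$. The determinant of $\sD'$ gives a nonzero map
$$w:\sO(e-l)\to\pi_*\wedge^{r-1}T_{X/\p^1}\big(-(r-1)A\big)=\wedge^{r-1}\sE^*.$$
Therefore $r-1\le l-e\le2$. It is enough to prove that $e=0$ and to identify $(X,\sD)$, since no fiber of $\pi$ is invariant in the examples we shall find.

\smallskip\noindent\emph{Case $r=d=3$.}
Here $e=0$, and $\sD=\ker\theta$ for a form $\theta\in H^0\big(\Omega^1_X(2A+(2-\deg\sE)f)\big)$. Then $\theta\wedge d\theta$ is a nonzero section of $T_X\big((2-\deg\sE)f\big)$. The summands of $\pi_*T_{X/\p^1}$ have degree at most $a_0-a_3\le\deg\sE-4$. So this section is not vertical, and $\deg\sE\le4$. Thus $X=\p^1\times\p^3$ and $\theta\in H^0(\Omega^1_X(0,2))=H^0(\Omega^1_{\p^3}(2))$. This is case (6).

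\smallskip\noindent\emph{Case $r=d=2$.}
Again write $\sD=\ker\theta$. The divisor of $\theta\wedge d\theta$ has class $2K_\sD-K_X\sim A+(2-\deg\sE-2e)f$. It is effective, so $a_1+a_2+2e\le2$. Hence $e=0$, $\sE=\sO(1)^{\oplus2}\oplus\sO(a)$ and $\theta\in H^0(\Omega^1_X(2A-af))$.

If $a=2$, then $X$ is the blow-up of $\p^3$ along a line, and $\theta$ descends to a section of $\Omega^1_{\p^3}(2)$. This is case (7). Suppose that $a\ne2$, and use the coordinates of \ref{ex:jets}, with $z=z_1$. The restriction of $\theta$ to $T_{X/\p^1}$ is a section of $\wedge^2\sE(-a)$. So it can be written
$$z^2(l_0\,du_0+l_1\,du_1)+c\,(y_0\,dy_1-y_1\,dy_0),$$
where $l_0,l_1,c$ are forms in $t_0,t_1$ of degrees $1$, $1$ and $2-a$. If $a\ge3$, then $c=0$. If $a=1$, we arrange that $c=0$ by a linear change of $(y_0,y_1,z)$. It follows that
$$\theta=z^2\Big(\sum l_i\,du_i-(a-1)\sum u_i\,dl_i+\phi\,(t_0\,dt_1-t_1\,dt_0)\Big),$$
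because the sections of $2A-(a+2)f$ are the products $z^2\phi(t_0,t_1)$ with $\deg\phi=a-2$. If $l_0$ and $l_1$ were linearly dependent, then $\theta/z^2$ would be pulled back from a surface, and $\sD$ would be integrable. So we may assume that $l_i=t_i$. By \eqref{eq:shift} we are in case (8).

\smallskip\noindent\emph{Case $d>r$.}
First we note that $w$ is decomposable. This is clear if $r=2$. If $r=3$, then $w$ is decomposable modulo a general vector $x$, so $w\wedge w\wedge x=0$. As $d+1\ge5$, this gives $w\wedge w=0$. Hence $\sD'=\pi^*\sV(A)$ for a subbundle $\sV\subset\sE^*$ of rank $r-1$ and degree $e-l$. In particular $\sD'$ is integrable.

The quotient $\sN=T_{X/\p^1}/\sD'$ has a presentation
$$0\to\sO_X\to\pi^*(\sE^*/\sV)(A)\to\sN\to0,$$
in which the first map vanishes in codimension $d-r+2\ge3$. So $\sN$ is reflexive, and $\pi_*\sN(-A)=\sE^*/\sV$. The bracket of a vertical field with a field that projects to $\p^1$ is vertical. So the bracket map of $\sD$ is a map $\sD'\otimes\pi^*\sL\to\sN$. It corresponds to a nonzero map
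$$\beta:\sV\otimes\sL\to\sE^*/\sV .$$

If $r=3$, then $l=2$, and $\sV=\sO(-1)^{\oplus2}$ is a direct summand of $\sE^*$. This forces $\beta=0$, a contradiction.

So $r=2$. Let $\sW\subset\sE^*$ be the preimage of $\textup{Im}(\beta)$. It has rank $2$ and degree $2e-l\ge-2$. Thus $e=0$, $l=2$, $\sV=\sO(-2)$ and $\sW=\sO(-1)^{\oplus2}$. Then $\sD_2=\sD+\pi^*\sW(A)$ in codimension $1$, and $-K_{\sD_2}\sim2A$. The vertical part of $\sD_2$ is integrable, so $\sD_2$ is not as in case (6). By the rank $3$ cases already treated, $\sD_2$ is a foliation.

Non-vertical del Pezzo foliations of rank $3$ on $X$ are classified in \cite[Theorem 1.4]{ad13}. One has $\sE=\sO(1)^{\oplus2}\oplus\sO(a)^{\oplus d-1}$, and the foliation is the one denoted by $\sF$ in \ref{ex:jets}. Now $\sD$ is the kernel of a map $\theta:\sF\to\sO_X(A)$. Its restriction to $\pi^*\sW(A)$ comes from a surjection $\sW\to\sO$. After a linear change of $(y_0,y_1)$, this restriction agrees with that of $z_1\theta_0$. So $\theta-z_1\theta_0=\sigma\,(t_0\,dt_1-t_1\,dt_0)$ with $\sigma\in H^0(A-2f)$. By \eqref{eq:shift} we are in case (8).
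\end{proof}

\section{Integrability of del Pezzo distributions}\label{sec:int}

Let $\sD$ be a non-integrable del Pezzo distribution of rank $r$ on $X\not\simeq\p^n$, with $-K_\sD\sim(r-1)A$. Set $\sF=\langle\sD\rangle$ and $m=\rk\sF>r$. By Section~\ref{sec:alg}, the general leaves of $\sF$ are algebraic and rationally connected. Let $(F,\Delta)$ be the general log leaf, and $\widehat F$ a resolution of $F$. When $(r,m)=(2,3)$, we denote by $\Sigma$ the zero divisor of the bracket map $\det(\sD)\to(\sF/\sD)^{**}$. Then
\begin{equation}\label{eq:sigma}
-K_\sF\sim2A+\Sigma.
\end{equation}

\begin{lemma}\label{lemma:adj}
Either we are in case \textup{(5)} of Theorem~\ref{thmb}, or $K_{\widehat F}+(m-1)A$ is not pseudo-effective.
\end{lemma}

\begin{proof}
Suppose that it is pseudo-effective. Then so is $K_\sF+(m-1)A$, by Theorem~\ref{thm:fol}(3). Proposition~\ref{prop:pol} and Lemma~\ref{lemma:defect} give $(r,m)=(2,3)$, and then $\Sigma=0$ by \eqref{eq:sigma}. So $\sF$ is Fano, and $K_F+2A\sim-\Delta$. This forces $\Delta=0$. Hence $\sF=T_X$ by Theorem~\ref{thm:fol}(2).

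The form $\theta\in H^0(\Omega^1_X(A))$ defining $\sD$ is now a contact form, since $\theta\wedge d\theta$ is a nonzero section of a trivial line bundle. By \cite{ye}, the only contact Fano threefolds are $\p^3$ and $\p(T_{\p^2})$. On the latter, $\theta$ vanishes on the fibers of both $\p^1$-bundle structures for degree reasons. This determines $\sD$.
\end{proof}

\begin{say}[A family of lines]\label{lines}
Assume from now on that we are not in case (5). Then Theorem~\ref{thm:adj} applies to $F$. Each variety listed there has an irreducible covering family of lines whose chains through a general point sweep out at least a divisor. For a cone, take the lines through one point of the vertex. So $X$ has a dominating family of rational curves $\ell$ with $A\cdot\ell=1$ that contains these lines for general $F$. This family is proper.

Let $\pi:X_0\to T_0$ be its rationally connected quotient. By \cite[Lemma 2.2]{adk}, we may assume that $X_0\subset X$ is big, that $T_0$ is smooth, and that $\pi$ is proper and equidimensional with reduced and irreducible fibers. By construction, a general leaf of $\sF$ maps to a point or to a curve in $T_0$.

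Let $Y$ be a general fiber of $\pi$, and $d=\dim Y\ge m-1$. All curves in $Y$ are numerically proportional to $\ell$ in $X$ (\cite[IV.3.13.3]{kollar}). So $Y$ is a Fano manifold, and every divisor $D$ on $X$ satisfies $D|_Y\sim(D\cdot\ell)A|_Y$. Parts (1) and (3) of Theorem~\ref{thm:char}, applied to $Y$, give the following.
\begin{itemize}
\item[$(*)$] Let $\sE$ be a distribution tangent to the fibers of $\pi$, with $-K_\sE\cdot\ell\ge\rk\sE$. Then either $(Y,A)\simeq(\p^d,\sO(1))$, or $\rk\sE=d$ and $(Y,A)\simeq(Q^d,\sO(1))$.
\end{itemize}
\end{say}

\begin{prop}\label{prop:tangent}
If $\sF$ is tangent to the fibers of $\pi$, then $(X,A)\simeq(Q^n,\sO(1))$ and $\sF=T_X$.
\end{prop}

\begin{proof}
When $\dim T_0>0$, let $B\subset X_0$ be a general complete intersection curve, and set $X_B=X_0\times_{T_0}B$. The map $X_B\to X$ is finite, so $A$ is ample on $X_B$.

\smallskip\noindent\emph{Step 1. $Y\not\simeq\p^d$.}
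Otherwise $\dim T_0>0$, and $X_B$ is the projectivization of an ample bundle by Proposition~\ref{prop:bundle}. Then $\sD$ is integrable by Proposition~\ref{prop:vertical}, a contradiction.

\smallskip\noindent\emph{Step 2. $Y\simeq Q^m$.}
By $(*)$ and Step 1, $\mu_\ell^{\max}(\sD)<1$. If $-K_\sF\cdot\ell\ge m$, the claim follows from $(*)$. Otherwise Lemma~\ref{lemma:defect} gives $(r,m)=(2,3)$, and $\Sigma\cap Y=\emptyset$ by \eqref{eq:sigma}. If $d=3$, then $F=Y$ and $K_Y+2A\sim0$, which contradicts Lemma~\ref{lemma:adj}. So $d>3$.

Write $\det(T_Y/\sF|_Y)\simeq\sO_Y(cA)$. Since $Y$ has no nonzero holomorphic forms of positive degree, $c\neq0$. On a big open subset of $Y$, the Bott connection is a partial connection on $\sO_Y(cA)$ along $\sF$. It induces a partial connection $\nabla$ on $\sO_Y(A)$. Let $\theta:\sF|_Y\to\sO_Y(A)$ be the map with kernel $\sD|_Y$. Then
$$\xi\wedge\eta\ \mapsto\ \nabla_\xi\theta(\eta)-\nabla_\eta\theta(\xi)-\theta([\xi,\eta])$$
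is a section of $\wedge^2\sF^*(A)|_Y\simeq\sF(-A)|_Y$. It is nonzero because $\sD$ is not integrable. So $h^0(T_Y(-A))\ne0$, and $Y\simeq\p^d$ by Theorem~\ref{thm:char}(1). This contradicts Step 1.

\smallskip\noindent\emph{Step 3. $T_0$ is a point.}
We claim that $\mu_\alpha^{\max}(\sF)\le A\cdot\alpha$ for every movable class $\alpha$. Otherwise the maximal destabilizing subsheaf of $\sF$ has slope larger than $A\cdot\alpha$. It is a foliation, since its bracket map vanishes for slope reasons. By Theorem~\ref{thm:char}(4), $Y$ then has an almost proper fibration by projective spaces. This is impossible for a quadric of dimension $m\ge3$.

By Lemma~\ref{lemma:defect} and \cite{bdpp}, the divisor $P=-K_\sF-(m-1)A$ is pseudo-effective. For a small rational number $\varepsilon>0$, choose an effective $\bQ$-divisor $\Gamma\sim_\bQ(P+\varepsilon A)/(1+\varepsilon)$. Then
$$-(K_\sF+\Gamma)\sim_\bQ(m-1)A+\tfrac{\varepsilon}{1+\varepsilon}(P-A)$$
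is ample, and $\Gamma|_Y\sim_\bQ A|_Y$. By the Borel fixed point theorem, $\Gamma|_Y$ specializes under $\textup{Aut}(Y)$ to a tangent hyperplane section, which is log canonical. So $(Y,\Gamma|_Y)$ is log canonical.

Suppose that $\dim T_0>0$. As $\pi$ has reduced fibers, $X_B$ is normal and $K_{X_B/B}$ is the pullback of $K_\sF$. This contradicts Theorem~\ref{thm:rel}.
\end{proof}

\begin{prop}\label{prop:transverse}
If $\sF$ is not tangent to the fibers of $\pi$, then we are in case \textup{(6)}, \textup{(7)} or \textup{(8)} of Theorem~\ref{thmb}.
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to scrolls.}
The vertical part of $\sF$ has corank $1$ in $\sF$, and $\sD$ is not vertical. So $\sD'=\sD\cap T_{X_0/T_0}$ has rank $r-1<d$. The quotient $\sD/\sD'\subset\pi^*T_{T_0}$ has degree at most $0$ on $\ell$. By $(*)$, $(Y,A)\simeq(\p^d,\sO(1))$. Then $\sD'$ has degree at most $r-1$ on $\ell$, so $\sD/\sD'$ has degree $0$. Hence the line $d\pi(\sD_x)$ does not depend on the general point $x\in Y$.

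Thus $\sD\subset\sF\subset\sK$, where $\sK$ is the pullback of a rank $1$ foliation on $T_0$. Note that $\sK$ is regular along $Y$. The general leaves of this rank $1$ foliation are images of leaves of $\sF$, so they are rational curves.

Let $X_C$ be the normalized closure of a general leaf of $\sK$. It has an almost proper map to $C\simeq\p^1$, which is a morphism because $X_C$ is normal. By Proposition~\ref{prop:bundle}, $X_C$ is the projectivization of an ample bundle on $C$, with tautological class $A$. By \ref{pfaff}, the Pfaff field $v$ of $\sD$ induces a section $v_C$ of $\wedge^rT_{X_C}(-(r-1)A)$. Its zero divisor is a sum of fibers. Proposition~\ref{prop:scroll} applies to the distribution defined by $v_C$. It remains to show that $\sK=T_X$, so assume the contrary. Proposition~\ref{prop:scroll} also gives the following.
\begin{itemize}
\item[$(**)$] The image of $v_C$ in $\wedge^{r-1}T_{X_C/C}\otimes T_C\,(-(r-1)A)$ does not vanish on any fiber.
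\end{itemize}

\smallskip\noindent\emph{Step 2. The general log leaf of $\sK$ is $(X_C,0)$.}
Let $x$ be a general point of an arbitrary fiber of $X_C\to C$. Near $x$, this fiber is immersed in $X$. By $(**)$, there are local functions $u_1,\dots,u_{r-1}$ on $X$ such that the vector field $v_C(du_1,\dots,du_{r-1},\cdot)$ is transverse to the fiber at $x$. It lifts the vector field $v(du_1,\dots,du_{r-1},\cdot)$ on $X$, which is a local section of $\sK$. The flow of the latter preserves $\sK$. It moves the image of $x$ into a general fiber, where $\sK$ is regular. So $\sK$ is regular at the image of $x$, and the claim follows.

\smallskip\noindent\emph{Step 3. The contradiction.}
Let $B$ be a general complete intersection curve in the parameter space of leaves of $\sK$. Let $Z_B\to B$ be the normalized family over it. A curve in $Z_B$ that is contracted in $X$ must dominate $B$. By Step 2 and Theorem~\ref{thm:fol}(2), there is no such curve. So $Z_B$ is the normalization of its image in $X$. Hence $A$ is ample on $Z_B$, and $v$ induces a Pfaff field on $Z_B$.

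Let $S\to B$ be the normalized surface in $\textup{Chow}(Z_B)$ parametrizing the fibers of the maps $X_C\to C$. By Proposition~\ref{prop:bundle}, its normalized universal family is $\p_S(\sE)$, with tautological class $A$. The birational morphism $\p_S(\sE)\to Z_B$ contracts no divisor. Indeed, such a divisor cannot dominate $S$, because $\pi$ is proper. It cannot lie over a curve of $S$ either, because distinct $d$-dimensional cycles in a one-parameter family sweep out a variety of dimension $d+1$.

So $v$ gives a Pfaff field on $\p_S(\sE)$, tangent to the fibers over $B$. Taking its image as in $(**)$ and pushing forward to $S$, we get a map
$$\wedge^{r-1}\sE\to T_{S/B}.$$
By $(**)$ it is surjective along a general fiber $C$ of $S\to B$.

After a finite base change of $B$ and normalization, we may assume that $S\to B$ has reduced fibers. The cover of $S$ is ramified only along fiber components, so the map above persists. Now $T_{S/B}=\sO_S(-K_{S/B})$. In codimension $1$, the image of our map is $\sO_S(M)$, where $M=-K_{S/B}-V$ and $V\ge0$ is supported on fibers.

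Since $A$ is ample on $Z_B$, the $\bQ$-twisted bundle $\sE\langle-\varepsilon C\rangle$ is nef for some $\varepsilon>0$. Hence $M-(r-1)\varepsilon C$ is nef for Mumford's intersection pairing on $S$. As $M\cdot C=2$, the divisor $M$ is nef and big. Its numerical pullback to the minimal resolution $S'$ of $S$ has the form $-(K_{S'/B}+V')$, with $V'\ge0$ supported on fibers. This contradicts Theorem~\ref{thm:rel}.
\end{proof}

\begin{prop}\label{prop:quadric}
If $(X,A)=(Q^n,\sO(1))$, then we are in one of the cases \textup{(1)--(4)} of Theorem~\ref{thmb}.
\end{prop}

\begin{proof}
Here $T_0$ is a point, so $\langle\sD\rangle=T_X$ by Proposition~\ref{prop:tangent}. A subsheaf of $T_X$ of rank $s<n$ has degree at most $s-1$, by Theorem~\ref{thm:char}. In particular $\sD$ is stable of slope $(r-1)/r$. Set $j=n-r$, so that $T_X/\sD$ has degree $j+1$. If $j=1$, we are in case (1) by \ref{ex:skew}. Suppose that $j\ge2$.

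If $r\ge3$, then $\sD_2/\sD$ has slope at least $2(r-1)/r>1$. So $\deg\sD_2\ge\rk\sD_2$, and $\sD_2=T_X$. Then $j+1\ge2j(r-1)/r$, which leaves $(r,j)=(3,2)$, $(3,3)$ and $(4,2)$.

If $r=2$, then $\sD_2$ has rank $3<n$ and degree at least $2$, hence exactly $2$. The slope of $\sD_3/\sD_2$ is at least $3/2$, so $\sD_3=T_X$. This leaves $(r,j)=(2,2)$ and $(2,3)$.

\smallskip\noindent\emph{The cases $(2,3)$ and $(3,3)$.}
Comparing degrees, we see that the nonzero maps \eqref{eq:levi} are isomorphisms on a big open set $X^\circ$. There $\sD$ has constant growth $(2,3,5)$ or $(3,6)$. Such a distribution has a canonical regular normal Cartan connection of type $G/P=G_2/P_1$ or $\textup{Spin}_7/P_3$, and it is locally isomorphic to the model if the curvature vanishes (\cite[Theorem 3.1.14 and \S4.3.2]{cs}). By regularity, the lowest nonzero homogeneous component of the curvature has some weight $i\ge1$. It is a section of the bundle associated with $\sD$ by a representation of $GL_r$ on which scalars act with weight $-i$. This bundle is semistable of slope $-i\,\mu(\sD)<0$, so it has no nonzero sections. Hence the curvature vanishes.

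The infinitesimal symmetries of $\sD$ thus form a local system with fiber $\textup{Lie}(G)$ on the simply connected set $X^\circ$. They extend to $X$, and integrate to an action of $G$. This action has an open orbit with parabolic isotropy. That orbit is compact, so it is all of $X$. We get the rank $2$ distribution of case (3), or case (4).

\smallskip\noindent\emph{The cases $(3,2)$ and $(4,2)$.}
The orthogonal $\sD^\perp\simeq(T_X/\sD)^*(2)$ for the conformal structure is a del Pezzo distribution of rank $2$. Suppose that it is integrable. Del Pezzo foliations on quadrics are induced by linear projections (\cite[Proposition 3.18]{ad16}). Then $\sD$ is induced by the projection from the polar linear space, a contradiction. So $\sD^\perp$ is not integrable. By the above, $n=5$ and $\sD^\perp$ is $G_2$-invariant. So is $\sD$, and we are in case (3).

\smallskip\noindent\emph{The case $(2,2)$.}
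Write $X=G(2,U)$ with $\dim U=4$, and let $\sS$ and $\sQ$ be the tautological bundles. Then $\wedge^2T_X(-1)=S^2\sS^*\oplus S^2\sQ$. So the Pfaff field of $\sD$ is a pair $(b,b')\in S^2U^*\oplus S^2U$. With a suitable normalization, it is decomposable exactly when the discriminants of $b$ on $\sS$ and of $b'$ on $\sQ^*$ agree. This means that $\wedge^2b=\wedge^2b'$ as quadratic forms on $\wedge^2U\simeq\wedge^2U^*$.

The bracket map of a decomposable pair is a section of $\wedge^3T_X(-2)$, that is, an element of $\mathfrak{sl}(U)$. It depends quadratically and $SL(U)$-equivariantly on $(b,b')$. The adjoint representation occurs once in $S^2(S^2U^*\oplus S^2U)$. So the bracket map is a multiple of the traceless part of $b'b\in\textup{End}(U)$. Thus $b'b$ is not scalar.

Suppose that $\wedge^2b\ne0$. Then $b$ and $b'$ have the same rank $k\ge2$. Diagonalize $b$ in a basis $(e_i)$, with kernel spanned by the last $4-k$ vectors.
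\begin{itemize}
\item If $k=4$, then $b'$ is proportional to $b^{-1}$.
\item If $k=3$, then the image of $\wedge^2b'$ is $e_4\wedge U$, which is not the exterior square of a subspace.
\item If $k=2$, then the image of $b'$ is $\langle e_3,e_4\rangle=\ker b$, so $b'b=0$.
\end{itemize}
Each case is impossible. Hence $b=\lambda^2$ and $b'=p^2$, where $\lambda\in U^*$, $p\in U$ and $\lambda(p)\neq0$. These pairs form a single orbit under $SL(U)$ and scaling. So there is at most one such $\sD$ up to isomorphism. By Proposition~\ref{prop:connect}, it is the distribution of \ref{ex:engel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
The list is complete by Lemma~\ref{lemma:adj} and Propositions~\ref{prop:tangent}, \ref{prop:transverse} and~\ref{prop:quadric}. The converse was proved in Section~\ref{sec:ex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
By Section~\ref{sec:alg}, the general orbits of $\sD$ are algebraic and rationally connected. If $\sD$ is integrable, a rational curve joining two general points inside the closure of a general leaf is tangent to $\sD$. Otherwise, apply Theorem~\ref{thmb} and Proposition~\ref{prop:connect}.
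\end{proof}

\end{document}
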